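\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tdelta}{\tilde{\delta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}

\title[Instability in conformal domains]{A short proof of the instability of free boundary minimal submanifolds in conformal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Carvalho, Santos and Trinca which excludes stable free boundary minimal submanifolds from $p$-convex Euclidean domains carrying a conformal metric of non-negative sectional curvature. We average the second variation over Euclidean translations, without rescaling them, and the resulting integrands have a sign at every point. The proof also covers geodesics and removes one of the two standing convexity assumptions.
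\end{abstract}

\maketitle

\section*{Introduction}

A free boundary minimal submanifold of a Riemannian manifold with boundary is a critical point of the volume among submanifolds whose boundary may slide along the ambient one. It is \emph{stable} if its second variation is non-negative. Positive curvature and convexity of the ambient boundary both work against stability. In high codimension, the usual way to exploit them goes back to Simons \cite{Simons} and Lawson--Simons \cite{LS}: one projects a finite family of ambient vector fields to the normal bundle and adds up their second variations. For Euclidean domains, see Fraser \cite{Fraser} and Schoen \cite{Schoen}.

Franz and Trinca \cite{FT} adapted this method to conformal spheres, and Chen \cite{Chen} improved their result. De Carvalho, Santos and Trinca \cite{CST} then treated conformally Euclidean domains. The purpose of this note is to give a simpler proof of their main theorem, in the following slightly stronger form.

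\begin{theo}\label{main}
Let $(\Omega,g)$ be a bounded $p$-convex domain of $\R^n$, and let $\tg=e^{2u}g$ have non-negative sectional curvatures. Assume one of the following:
\begin{enumerate}
\item[$\mathrm{(i)}$] the sectional curvatures of $\tg$ are positive;
\item[$\mathrm{(ii)}$] $\partial\Omega$ is strictly $p$-convex for $g$;
\item[$\mathrm{(iii)}$] $\partial\Omega$ is strictly $p$-convex for $\tg$.
\end{enumerate}
Then every compact free boundary minimal submanifold of $(\Omega,\tg)$ of dimension $k$, with $1\le k\le\min\{n-2,n-p\}$, is unstable.
\end{theo}

\begin{remark*}
The main theorem of \cite{CST} is this statement with two further assumptions: that $k\geq2$, and that $\partial\Omega$ is $p$-convex for $\tg$ in all three cases.
\end{remark*}

The corollary drawn in \cite{CST} follows as well. Here $\eta$ is the inward Euclidean unit normal of $\partial\Omega$.

\begin{cor}\label{corollary}
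Let $(\Omega,g)$ be a bounded domain of $\R^n$, and let $\tg=e^{2u}g$ have non-negative sectional curvatures. The conclusion of Theorem~\ref{main} holds if $\partial\Omega$ is $p$-convex for $g$ and $\eta(u)<0$, or if $\partial\Omega$ is $p$-convex for $\tg$ and $\eta(u)>0$.
\end{cor}

The proof in \cite{CST} transforms each term of the Riemannian second variation formula under the conformal change, and tests it on the rescaled fields $e^{-u}E^\perp$, with $E\in\R^n$ constant. The resulting trace contains the positive term $k|\nabla^\perp u|^2$. Removing it takes two sums of sectional curvatures, over mixed planes and over normal planes, and an integration by parts. This creates a new boundary term, which is then absorbed using convexity for $\tg$.

We regard the $\tg$-volume as the Euclidean volume with weight $e^{ku}$, and test it on $E^\perp$ itself. The interior part of the trace is then just the normal trace of $k\nabla^2u$, and the conformal formula for sectional curvature shows at once that this is non-positive at each point. The positive term never appears, so the steps needed to remove it disappear too.

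The ingredients are known. The weighted second variation formula is standard: see \cite[Appendix]{CMZ} and \cite[Section 2.2]{CX}, and \cite{CR} for free boundary hypersurfaces. Translations are familiar test fields for the Gaussian weight \cite{CM}. The cancellation of the second fundamental form in the trace, without minimality, is observed in \cite[Theorem 5.1]{FT} and \cite{CST}. Curvatures of normal planes are used in \cite{Chen,CST}, in order to eliminate the normal trace of $\nabla^2u$ from another identity. Chen also allows an arbitrary power of the conformal factor in his test fields, but ends up choosing non-zero ones. What we add is the observation that, with no rescaling and with the flat metric as background, this normal trace is the only interior term and already has the right sign.

Section~\ref{prelim} fixes notation and states the two textbook formulas that we quote. Section~\ref{second} derives the second variation formula, and Section~\ref{proofs} proves Theorem~\ref{main} and Corollary~\ref{corollary}.

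\section{Preliminaries}\label{prelim}

The domain $\Omega\subset\R^n$ includes its smooth boundary, and $u\in C^\infty(\Omega)$. Norms, derivatives, traces and measures are Euclidean unless marked with a tilde, and $g=\ip{\cdot}{\cdot}$.

\subsection{Submanifolds and convexity}
For an immersed $k$-dimensional submanifold $\Sigma$, we write $\alpha(v,w)=(\nabla_vw)^\perp$ for the second fundamental form, $H=\tr\alpha$ for the mean curvature vector, and $d\mu$, $da$ for the measures on $\Sigma$, $\partial\Sigma$. At a point of $\Sigma$, we denote by $v_1,\dots,v_n$ an orthonormal basis whose first $k$ vectors are tangent to $\Sigma$. The tangent and normal parts of $\nabla u$ are $\nabla^\top u$ and $\nabla^\perp u$. For a normal field $X$ and a bilinear form $B$, we set
\[
|\nabla^\perp X|^2=\sum_{i\le k}|(\nabla_{v_i}X)^\perp|^2,\qquad
|A_X|^2=\sum_{i,j\le k}\ip{\alpha(v_i,v_j)}{X}^2,\qquad
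\tr_NB=\sum_{r>k}B(v_r,v_r).
\]

Let $h(v,w)=\ip{\nabla_vw}{\eta}$ be the second fundamental form of $\partial\Omega$, with eigenvalues $\lambda_1\le\dots\le\lambda_{n-1}$. Fix $1\le p\le n-1$ and put $\sigma=(\lambda_1+\dots+\lambda_p)/p$. The boundary is \emph{$p$-convex} if $\sigma\ge0$, and \emph{strictly $p$-convex} if $\sigma>0$. The function $\tilde\sigma$ and convexity for $\tg$ are defined in the same way. On any subspace $W\subset T_x\partial\Omega$ of dimension $q\ge p$,
\begin{equation}\label{convex}
\tr (h|_W)\ge\lambda_1+\dots+\lambda_q\ge q\sigma .
\end{equation}

\subsection{Conformal geometry}
Let $\kappa(x)$ denote the least sectional curvature of $\tg$ at $x$.

\begin{proposition}[{\cite[1.159 and 1.163]{Besse}}]
For $g$-orthonormal vectors $v,w$, the sectional curvature of $\tg=e^{2u}g$ satisfies
\begin{equation}\label{curv}
e^{2u}K_{\tg}(v,w)=v(u)^2+w(u)^2-|\nabla u|^2-\nabla^2u(v,v)-\nabla^2u(w,w).
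\end{equation}
The second fundamental forms of any submanifold are related by
\begin{equation}\label{sff}
\tilde\alpha(v,w)=\alpha(v,w)-\ip{v}{w}\nabla^\perp u.
\end{equation}
\end{proposition}

Applied to $\partial\Omega$, formula \eqref{sff} gives $\tilde\lambda_i=e^{-u}(\lambda_i-\eta(u))$, and hence
\begin{equation}\label{sigma}
\tilde\sigma=e^{-u}\big(\sigma-\eta(u)\big).
\end{equation}

\subsection{Free boundary minimal submanifolds}
As in \cite{CST}, we take $\Sigma$ compact with $\Sigma\cap\partial\Omega=\partial\Sigma\ne\emptyset$. (For closed $\Sigma$, see Remark~\ref{closed}.) It is \emph{free boundary minimal} in $(\Omega,\tg)$ if $\tilde H=0$ and it meets $\partial\Omega$ orthogonally. By \eqref{sff}, this means that
\begin{equation}\label{minimal}
H=k\nabla^\perp u\quad\text{on }\Sigma,\qquad\text{and $-\eta$ is the outward unit conormal along }\partial\Sigma.
\end{equation}
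In particular $N_x\Sigma\subset T_x\partial\Omega$ for $x\in\partial\Sigma$. So every normal field $X$ is the initial velocity of a variation $f_t\colon\Sigma\to\Omega$ with $f_t(\partial\Sigma)\subset\partial\Omega$. We write $\tdelta^2\Sigma(X,X)$ for the second derivative at $t=0$ of the $\tg$-volume of $f_t$. The submanifold is \emph{stable} if this is non-negative for all normal $X$, and \emph{unstable} otherwise.

\section{The second variation of the conformal volume}\label{second}

From now on, $\Sigma$ is a compact $k$-dimensional free boundary minimal submanifold of $(\Omega,\tg)$. We include the proof of the weighted second variation formula to keep the note self-contained.

\begin{lemma}\label{variation}
For every normal field $X$,
\[
\tdelta^2\Sigma(X,X)=\int_\Sigma\Big(|\nabla^\perp X|^2-|A_X|^2+k\nabla^2u(X,X)\Big)e^{ku}d\mu-\int_{\partial\Sigma}h(X,X)\,e^{ku}da .
\]
\end{lemma}

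\begin{proof}
Let dots denote $t$-derivatives at $t=0$, so that $\dot f=X$, and put $Z=\ddot f$. The $\tg$-volume of $f_t$ is $\int_\Sigma e^{\phi_t}d\mu$, where
\[
\phi_t=k\,u\circ f_t+\tfrac12\log\det G_t,\qquad G_t=\big(\ip{df_t(v_i)}{df_t(v_j)}\big)_{i,j\le k}.
\]
We have $G_0=I$ and, since $X$ is normal,
\[
\dot G_{ij}=-2\ip{\alpha(v_i,v_j)}{X},\qquad
\tfrac12\tr\ddot G=\sum_{i\le k}|\nabla_{v_i}X|^2+\divv_\Sigma Z=|\nabla^\perp X|^2+|A_X|^2+\divv_\Sigma Z.
\]
The first two derivatives of $\log\det G_t$ at $t=0$ are $\tr\dot G$ and $\tr\ddot G-\tr(\dot G^2)$. Hence $\dot\phi=\ip{k\nabla u-H}{X}=0$ by \eqref{minimal}, so that $\tdelta^2\Sigma(X,X)=\int_\Sigma\ddot\phi\,e^{ku}d\mu$, with
\[
\ddot\phi=|\nabla^\perp X|^2-|A_X|^2+k\nabla^2u(X,X)+\big(\divv_\Sigma Z+k\ip{\nabla u}{Z}\big).
\]
As $\divv_\Sigma Z=\divv_\Sigma Z^\top-\ip{H}{Z}$ and $H=k\nabla^\perp u$, the last bracket times $e^{ku}$ equals $\divv_\Sigma(e^{ku}Z^\top)$, whose integral is $-\int_{\partial\Sigma}\ip{Z}{\eta}e^{ku}da$. Finally, for $x\in\partial\Sigma$ the curve $t\mapsto f_t(x)$ lies in $\partial\Omega$, so $\ip{Z}{\eta}=h(X,X)$.
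\end{proof}

\section{Proof of the main results}\label{proofs}

We first sum the second variation over the normal parts of an orthonormal basis $E_1,\dots,E_n$ of $\R^n$.

\begin{lemma}\label{trace}
We have
\[
\sum_{\ell=1}^n\tdelta^2\Sigma(E_\ell^\perp,E_\ell^\perp)=k\int_\Sigma(\tr_N\nabla^2u)\,e^{ku}d\mu-\int_{\partial\Sigma}(\tr_Nh)\,e^{ku}da .
\]
\end{lemma}

\begin{proof}
If $E$ is constant and $v$ is tangent to $\Sigma$, then $(\nabla_vE^\perp)^\perp=-\alpha(v,E^\top)$. At a given point, each term in Lemma~\ref{variation} with $X=E^\perp$ is a quadratic form in $E$, so we may compute its trace in the basis $v_1,\dots,v_n$. The traces of $|\nabla^\perp E^\perp|^2$ and $|A_{E^\perp}|^2$ both equal $\sum_{i,j\le k}|\alpha(v_i,v_j)|^2$, and they cancel. The other two terms give $k\tr_N\nabla^2u$ and $\tr_Nh$.
\end{proof}

The curvature of $\tg$ and the bound on the codimension enter only through the next pointwise inequality.

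\begin{lemma}\label{hessian}
If $k\le n-2$, then $\tr_N\nabla^2u\le-\frac{n-k}{2}\big(e^{2u}\kappa+|\nabla^\top u|^2\big)$ on $\Sigma$.
\end{lemma}

\begin{proof}
For $k<r<s\le n$, formula \eqref{curv} reads
\[
\nabla^2u(v_r,v_r)+\nabla^2u(v_s,v_s)=-e^{2u}K_{\tg}(v_r,v_s)-\sum_{\ell\ne r,s}v_\ell(u)^2\le-e^{2u}\kappa-|\nabla^\top u|^2 .
\]
The average of the left-hand side over all such pairs is $\frac{2}{n-k}\tr_N\nabla^2u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $n-k\ge p$, \eqref{convex} gives $\tr_Nh\ge(n-k)\sigma$ on $\partial\Sigma$. Lemmas~\ref{trace} and~\ref{hessian} then yield
\begin{equation}\label{key}
\frac1{n-k}\sum_{\ell=1}^n\tdelta^2\Sigma(E_\ell^\perp,E_\ell^\perp)\le-\frac k2\int_\Sigma\big(e^{2u}\kappa+|\nabla^\top u|^2\big)e^{ku}d\mu-\int_{\partial\Sigma}\sigma\,e^{ku}da .
\end{equation}
Suppose that $\Sigma$ is stable. The functions $\kappa$, $|\nabla^\top u|^2$ and $\sigma$ are continuous and non-negative, so \eqref{key} forces
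\[
\kappa=0\ \text{ on }\Sigma,\qquad \nabla^\top u=0\ \text{ on }\Sigma,\qquad \sigma=0\ \text{ on }\partial\Sigma .
\]
The first equality contradicts (i), and the third contradicts (ii). Along $\partial\Sigma$ the vector $\eta$ is tangent to $\Sigma$, so the second equality gives $\eta(u)=0$ there. By \eqref{sigma}, $\tilde\sigma=0$ on $\partial\Sigma$, which contradicts (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
We use \eqref{sigma}. In the first case $\sigma\ge0$ and $\tilde\sigma>0$, so Theorem~\ref{main}(iii) applies. In the second case $\sigma=e^u\tilde\sigma+\eta(u)>0$, so Theorem~\ref{main}(ii) applies.
\end{proof}

\begin{remark}\label{closed}
If $\Sigma$ is closed and $1\le k\le n-2$, then \eqref{key} holds without its boundary term, and its proof involves only a neighbourhood of $\Sigma$. So $\Sigma$ is unstable when $\kappa>0$, as noted in \cite{CST} for $k\geq 2$.

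In fact $\kappa\ge0$ is enough. If $\Sigma$ were stable, then $u$ would be locally constant on $\Sigma$ by \eqref{key}. The inversion about any $q\in\R^n\setminus\Sigma$ gives another conformal chart near $\Sigma$, in which $u$ becomes $u+2\log|x-q|$, and this function would be locally constant on $\Sigma$ too. Then $x-q\perp T_x\Sigma$ for all $x\in\Sigma$ and $q\notin\Sigma$, which is impossible. After stereographic projection from a point outside $\Sigma$, this also recovers the result of Chen \cite{Chen} on conformal spheres of non-negative sectional curvature.
\end{remark}

\end{document}
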